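\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dom}{\operatorname{Dom}}

\title[Hypodissipative flows with swirl]{Global regularity for hypodissipative Navier--Stokes flows with swirl in toroidal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the three dimensional Navier--Stokes equations with dissipation $A^s$, $\frac14<s<1$, have unique global regular solutions for axisymmetric data with swirl of any size, in bounded solids of revolution which do not meet the axis. Here $A$ is the Stokes operator with Navier boundary conditions and arbitrary friction. The vorticity remains H\"older continuous up to the wall. The proof compares the nonlocal operators acting on the swirl and on the vorticity with a single auxiliary operator, and measures the dissipation of the swirl against solutions of the adjoint auxiliary equation.
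\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes equations with dissipation $(-\Delta)^s$ go back to Lions (\cite{Li}), who proved global regularity in three dimensions for $s\ge\frac54$. Weaker dissipation suffices in the presence of symmetry. For $s=1$, axisymmetric flows with arbitrary swirl are globally regular in domains which stay away from the axis. This is due to Ladyzhenskaya (\cite{La}); see \cite{AS} for the exterior of a cylinder with slip boundary conditions. Distance from the axis does not by itself prevent singularities. Smooth axisymmetric Euler flows can blow up on the wall of a cylinder, as was found numerically in \cite{LH} and proved in \cite{CH}. For small $s>0$, forced solutions in $\Rr^3$ which blow up were constructed in \cite{CMZ}. This raises the question of how much dissipation is needed to exclude singularities on rings, in the fluid or on a wall.

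Let $(r,\theta,z)$ be cylindrical coordinates. Let $D$ be a bounded connected open subset of the $(r,z)$ plane, with smooth boundary and with closure in $\{r>0\}$. We call the solid $\Omega\subset\Rr^3$ obtained by rotating $D$ about the $z$ axis a toroidal domain. The hypodissipative Navier--Stokes equations in $\Omega$ are
\begin{equation}\label{ns}
\pa_tu+\PP(u\cdot\na u)+A^su=\PP f,\qquad u(0)=u_0 .
\end{equation}
Here $\PP$ is the Leray projector, and $A^s$ is the spectral power of the Stokes operator $A=-\PP\Delta$ with the Navier boundary conditions
\begin{equation}\label{navier}
u\cdot n=0,\qquad \big((\na u+\na u^T)n+\beta u\big)\times n=0\quad\text{on }\pa\Omega .
\end{equation}
The friction coefficient $\beta\ge0$ is any smooth axisymmetric function. Everything below applies also to the conditions $u\cdot n=0$, $\curl u\times n=0$. The viscosity has been scaled to one.

Away from the axis, the square of the swirl drives the azimuthal vorticity as the temperature does in the two dimensional Boussinesq system. That system has been much studied in the whole plane, with fractional dissipation in both equations (see \cite{HKR,CV,JMWZ,LWXY} and their references). When the two orders are equal to $2s$, the best result known to us is global regularity for $2s\ge\sqrt{13}-3\approx0.606$, due to Stefanov, Wu, Xu and Ye (\cite{SWXY}). Scaling suggests the condition $2s>\frac12$. The case of orders near $\frac12$ is recorded as open in \cite{SWXY} and \cite{LWXY}.

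A wall brings further obstacles. The operator $A^s$ does not commute with the curl, and the error is singular at the boundary. The swirl and the vorticity are dissipated by different nonlocal operators, of Robin and of Dirichlet type. For small friction the swirl does not obey the maximum principle. To our knowledge, global regularity for \eqref{ns} with large swirl was not known for any $s<1$. We prove it in the whole range suggested by scaling.

\subsection{Main Results and Outline of the Proofs}

Let $H$ be the space of square integrable divergence-free vector fields in $\Omega$ which are tangent to $\pa\Omega$, and let $V=H\cap H^1(\Omega)$.

\begin{thm}\label{main}
Let $\Omega$ be a toroidal domain and let $\frac14<s<1$. Let $u_0\in C^\infty(\overline\Omega)\cap\Dom(A)$ and $f\in C^\infty([0,\infty)\times\overline\Omega)$ be axisymmetric. Then \eqref{ns} has a global axisymmetric solution such that, for some $\kappa=\kappa(s)>0$ and all $T>0$,
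\[
u\in L^\infty(0,T;C^{1,\kappa}(\overline\Omega)),\qquad \pa_tu,\ A^su\in L^2(0,T;H).
\]
It satisfies \eqref{navier} pointwise. It is the only solution in $L^\infty(0,T;V)$, with or without symmetry.
\end{thm}

The restriction on $s$ comes only from the swirl.

\begin{thm}\label{noswirl}
If in addition $u_0^\theta=0$ and $f^\theta=0$, then the conclusions of Theorem \ref{main} hold for all $0<s<1$.
\end{thm}

We do not prove that the exponent $\frac14$ is optimal. We do not treat no-slip walls or domains which meet the axis.

We write $u=b+r^{-1}\Gamma e_\theta$ with $b=b^re_r+b^ze_z$, and we let $r\zeta$ be the azimuthal vorticity. Both $\Gamma$ and $\zeta$ are transported by $b$, and $\zeta$ has the source $r^{-4}\pa_z\Gamma^2$. If $\na b$ has size $Z$, then dissipation dominates transport below the length $\ell_0=Z^{-1/(2s)}$. A bounded swirl varying at this length should produce vorticity of size $\ell_0^{2s-1}$, which is much smaller than $Z$ when $s>\frac14$. The a priori bound behind Theorem \ref{main} is a rigorous form of this count:
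\begin{equation}\label{key}
Z\lesssim Z^{\frac23}+Z^{\frac1{4(s-1/p)}},\qquad Z=1+\sup_{0\le t\le T}\|b(t)\|_{W^{1,p}},
\end{equation}
for $p$ large. The first term accounts for the wall and the second for the swirl. The difficulty is at lengths above $\ell_0$, where transport cannot be treated as a perturbation.

We compare nonlocal operators by the technique of Constantin, Ignatova and Nguyen (\cite{CIN}): the underlying heat semigroups are compared by Duhamel's formula, and the error is integrated against $\tau^{-1-s}d\tau$. This lets us intertwine $A^s$ with a scalar Dirichlet operator $\cM$ acting on $\zeta$. The vorticity created at the wall is estimated by the maximum principle and interpolation, as in \cite{CMR} for the classical equations in the plane. The same technique produces an auxiliary operator $\cN$, whose kernel dominates that of $\cM$ and agrees to leading order with that of the operator acting on $\Gamma$.

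Next we use solutions $\rho$ of the adjoint advection equation for $\cN$ as weights. By a pointwise inequality of the type found in \cite{CC,CI}, the integral of the dissipation of $\Gamma$ against $\rho$ is bounded independently of $b$. Adjoint solutions were used for regularity in \cite{KN,Ev}, and for the Laplacian such a bound is the fluctuation--dissipation relation of \cite{DE}. Pointwise lower bounds for the dissipation, in the spirit of \cite{CV}, improve the weighted estimate below the length $\ell_0$.

We then test $\zeta$ against a solution $\mu$ of the adjoint equation for $\cM$. The dissipation of $\mu$ and the weighted dissipation of $\Gamma$ each supply $s$ derivatives. The two gains can be combined because $\mu\le\rho$, and this yields \eqref{key}. H\"older continuity of the vorticity follows from the nonlinear maximum principle of \cite{CV}. As in \cite{CIN}, the superlinear damping absorbs the errors due to the lack of translation invariance.

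Section \ref{prelim} fixes notation. Section \ref{trunc} introduces an approximate system and the comparisons of operators. Section \ref{linear} contains the linear bounds which are independent of $b$. The swirl is estimated in Section \ref{swirl}, and \eqref{key} is proved in Section \ref{vort}. Section \ref{nlmp} treats H\"older continuity, and Section \ref{exist} completes the proofs of the theorems. Two appendices contain the heat kernel computations.

\section{Preliminaries}\label{prelim}

We regard axisymmetric functions as functions of $x=(r,z)\in D$, and we write $r_x$ for the first coordinate of $x$ and $d(x)=\operatorname{dist}(x,\pa D)$. Unless another measure is displayed, integrals, kernels and adjoints refer to the measure $dx=r\,dr\,dz$, which is comparable to Lebesgue measure. An axisymmetric field $b=b^re_r+b^ze_z$ is called meridional. If such a field is smooth and belongs to $H$, its flow preserves $\overline D$ and $dx$. We set
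\[
\zeta[b]=r^{-1}(\pa_zb^r-\pa_rb^z).
\]

The operator $A$ is self-adjoint and nonnegative in $H$, with form domain $V$, and $\Dom(A^j)\subset H^{2j}(\Omega)$ by elliptic regularity. We refer to \cite{AEG} for background. The projector $\PP$ is bounded in $L^p$ for $1<p<\infty$. For meridional $b\in V$, $2\le p<\infty$ and $0<\kappa<1$ we have the classical div-curl estimates
\begin{equation}\label{divcurl}
\|b\|_{W^{1,p}}\lesssim\|\zeta[b]\|_p+\|b\|_2,\qquad \|b\|_{C^{1,\kappa}}\lesssim\|\zeta[b]\|_{C^\kappa}+\|b\|_2 .
\end{equation}

For $u=b+r^{-1}\Gamma e_\theta$ tangent to $\pa\Omega$, the second condition in \eqref{navier} becomes
\begin{equation}\label{bc}
\pa_n\Gamma+\alpha\Gamma=0,\qquad \xi[b]:=\zeta[b]-k\cdot b=0\qquad\text{on }\pa D .
\end{equation}
Here $\alpha=\beta-2n_r/r$, and $k$ is a smooth vector field determined by $\beta$ and the curvature of $\pa D$. We extend both smoothly to $\overline D$. For the condition $\curl u\times n=0$ we have $\alpha=0$ and $k=0$.

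Because $A$ and $\PP$ commute with rotations about the axis and with the reflection $\theta\mapsto-\theta$, they preserve meridional fields and azimuthal axisymmetric fields. On smooth fields in $\Dom(A)$,
\[
A(r^{-1}\Gamma e_\theta)=r^{-1}(L\Gamma)e_\theta,\qquad \zeta[Ab]=M\zeta[b],
\]
where, with $\Delta=\pa_r^2+r^{-1}\pa_r+\pa_z^2$ and $B=-\Delta+r^{-2}$,
\[
L=rBr^{-1}=-\pa_r^2+r^{-1}\pa_r-\pa_z^2,\qquad M=r^{-1}Br=-\pa_r^2-3r^{-1}\pa_r-\pa_z^2 .
\]
We use three positive semigroups:
\[
P_\tau=e^{-\tau L},\qquad Q_\tau=e^{-\tau M},\qquad N_\tau=r^{-1}e^{\tau\Delta}r .
\]
In these definitions $L$ carries the Robin condition in \eqref{bc}, $M$ carries the Dirichlet condition, and $\Delta$ carries the Neumann condition. The operators $L$ and $M$ are self-adjoint and nonnegative for the measures $r^{-1}dr\,dz$ and $r^3dr\,dz$ respectively. By the maximum principle,
\begin{equation}\label{dom}
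Q_\tau1\le1,\qquad Q_\tau(x,y)\le N_\tau(x,y).
\end{equation}

Let $G_\tau(x,y)=\min\{\tau,1\}^{-1}e^{-c|x-y|^2/\tau}$, where $c>0$ may change from line to line. If $E$ is any of $P,Q,N$, then
\begin{align}
&0\le E_\tau(x,y)\lesssim G_\tau(x,y)&&\text{for }\tau>0,\label{g1}\\
&\sqrt\tau\,\big(|\na_xE_\tau|+|\na_yE_\tau|\big)+\tau\big(|\na_x^2E_\tau|+|\pa_\tau E_\tau|\big)\lesssim G_\tau&&\text{for }0<\tau\le4.\label{g2}
\end{align}
For bounded $\tau$ these are the Green function estimates for parabolic boundary value problems in smooth domains (\cite{EI}; see also \cite[Chapter IV]{LSU}). For large $\tau$, \eqref{g1} follows from the semigroup property and the nonnegativity of $L$, $M$ and $-\Delta$. We also use the Gaussian lower bound for the Neumann kernel (\cite{CK}). For $\tau$ in any bounded interval it gives
\begin{equation}\label{g3}
N_\tau(x,y)\gtrsim\tau^{-1}\qquad\text{if }|x-y|^2\le\tau .
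\end{equation}

Throughout, $T>0$ is fixed. Implicit constants may depend on $\Omega,\beta,s,T,u_0,f$ and on fixed exponents. They never depend on the parameter $\eta$ introduced next.

\section{Truncation and Intertwining}\label{trunc}

Let $0<s<1$, and let $c_s$ be the constant for which $\lambda^s=c_s\int_0^\infty(1-e^{-\tau\lambda})\tau^{-1-s}d\tau$. For small $\eta>0$ we put
\[
A_\eta=c_s\int_\eta^\infty(I-e^{-\tau A})\,\frac{d\tau}{\tau^{1+s}} .
\]
We define $\cL,\cM,\cN$ by the same formula, with $P_\tau,Q_\tau,N_\tau$ in place of $e^{-\tau A}$. Each of these three operators equals $c_\eta I$ minus an integral operator with a smooth nonnegative kernel, where $c_\eta=c_s\eta^{-s}/s$. We denote the kernels by $J_L,J_M,J_N$. We also write
\[
\langle x\rangle=|x|+\sqrt\eta,\qquad \cD(v)(x)=\int_D\frac{(v(x)-v(y))^2}{\langle x-y\rangle^{2+2s}}\,dy .
\]

\begin{prop}\label{compare}
We have $\cM1\ge0$ and
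\begin{equation}\label{J}
J_M\le J_N,\qquad J_N(x,y)\approx\langle x-y\rangle^{-2-2s}.
\end{equation}
There are $C_0,c>0$ such that $K=C_0(d+\sqrt\eta)^{-s^2}$ satisfies $|\cN1|+|\cN^*1|\le K$ and
\begin{equation}\label{pointwise}
2v\cL v\ge\cN(v^2)-Kv^2+c\,\cD(v)
\end{equation}
pointwise, for every continuous function $v$ on $\overline D$.
\end{prop}

The proof is in Appendix 1. We turn to the meridional part of $A_\eta$.

\begin{prop}\label{stokes}
Let $b\in V$ be smooth and meridional, and let $4\le p<\infty$. Then
\begin{align}
|\zeta[A_\eta b]-\cM\zeta[b]|&\lesssim\|b\|_2^{1/3}\|b\|_{W^{1,4}}^{2/3}\;\cM1\qquad\text{in }D,\label{st1}\\
\|\xi[A_\eta b]-\cM\xi[b]\|_p&\lesssim\|b\|_{W^{1,p}}.\label{st2}
\end{align}
\end{prop}

\begin{proof}
1) Fix $\tau>0$ and an integer $m\ge1$. Put $h=\tau/m$, $b_j=(I+hA)^{-j}b$, $\zeta_j=\zeta[b_j]$ and $U=\max_{j\le m}\|b_j\|_\infty<\infty$. Let $\cR=(I+hM)^{-1}$ with the Dirichlet condition. The functions $\zeta_j-\cR\zeta_{j-1}$ and $1-\cR1$ are annihilated by $I+hM$, and their boundary values are $k\cdot b_j$ and $1$. The maximum principle and induction give
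\[
|\zeta_j-\cR^j\zeta_0|\le\|k\|_\infty U\,(1-\cR^j1).
\]
Since $\cR$ is a contraction in $L^4(r^3dr\,dz)$, we get $\|\zeta_j\|_4\lesssim\|\zeta_0\|_4+U$. Also $\|b_j\|_2\le\|b\|_2$. The Gagliardo--Nirenberg inequality in $D$ and \eqref{divcurl} yield
\[
U\lesssim\|b\|_2^{1/3}\big(\|b\|_{W^{1,4}}+U\big)^{2/3},\qquad\text{hence}\qquad U\lesssim\|b\|_2^{1/3}\|b\|_{W^{1,4}}^{2/3}.
\]
As $m\to\infty$, $b_m\to e^{-\tau A}b$ in $V$ and $\cR^m\to Q_\tau$ strongly in $L^2$. Therefore
\[
|\zeta[e^{-\tau A}b]-Q_\tau\zeta[b]|\lesssim\|b\|_2^{1/3}\|b\|_{W^{1,4}}^{2/3}(1-Q_\tau1).
\]
Integration in $\tau$ gives \eqref{st1}. The last inequality and \eqref{divcurl} also give $\|e^{-\tau A}b\|_{W^{1,p}}\lesssim\|b\|_{W^{1,p}}$ for all $\tau$.

2) Let $w=e^{-\tau A}b$, $\tau>0$. Then $\xi[w]=0$ on $\pa D$, so $\curl(r\xi[w]e_\theta)\in H$. Because $-\Delta w=\curl(r\zeta[w]e_\theta)$, we have
\[
Aw=-\Delta w+(\PP-I)\curl\big(r(k\cdot w)e_\theta\big).
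\]
Thus the second derivatives of $w$ cancel on the right side of
\[
(\pa_\tau+M)\xi[w]=k\cdot Aw-M(k\cdot w),
\]
and this right side is bounded in $L^p$ by $C\|b\|_{W^{1,p}}$. Duhamel's formula for $\tau\le1$, and step 1) for $\tau\ge1$, give
\[
\|\xi[e^{-\tau A}b]-Q_\tau\xi[b]\|_p\lesssim\min\{\tau,1\}\|b\|_{W^{1,p}} .
\]
Integration in $\tau$ gives \eqref{st2}.
\end{proof}

We now define the approximate system. Let $\chi\ge0$ be a smooth even function on $\Rr^2$, supported in the unit ball, with Lebesgue integral one, and let $\chi_\ell=\ell^{-2}\chi(\cdot/\ell)$. For a function $F$ on $\overline D$, let $\widetilde F$ be its even reflection across $\pa D$ along the normals. It is defined within distance $2\ell_*$ of $D$, for some fixed dyadic $\ell_*<1$. For $\ell\le\ell_*$ we put $F_\ell=\chi_\ell*\chi_\ell*\widetilde F$ in $D$. We take $\sqrt\eta\le\ell_*$ dyadic and consider
\begin{equation}\label{approx}
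\begin{aligned}
&\pa_t\Gamma+b\cdot\na\Gamma+\cL\Gamma=g,\\
&\pa_tb+\PP(b\cdot\na b)+A_\eta b=\PP\big(F_{\sqrt\eta}\,e_r+f'\big),\qquad F=r^{-3}\Gamma^2,
\end{aligned}
\end{equation}
where $f=f'+r^{-1}ge_\theta$ with $f'$ meridional, and the initial data are those of $u_0$. Formally, $\eta=0$ gives \eqref{ns}.

For fixed $\eta$, the operators $A_\eta-c_\eta I$ and $\cL-c_\eta I$, and the map $F\mapsto F_{\sqrt\eta}$, are bounded from $L^2$ to every Sobolev space. So \eqref{approx} consists of a transport equation and the Euler equation without swirl, with linear damping and smoothing couplings. The classical construction (\cite{Te}) gives a smooth local solution. Gronwall's inequality bounds $\|\Gamma\|_\infty$, $\|b\|_2$ and $\|\zeta[b]\|_\infty$ in turn, with constants depending on $\eta$. By the vorticity continuation argument (\cite{Fe}), the solution is smooth on $[0,T]\times\overline D$.

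Until Section \ref{exist}, $(b,\Gamma)$ denotes this solution, and
\[
\zeta=\zeta[b],\qquad \xi=\xi[b],\qquad \cT=\pa_t+b\cdot\na .
\]
The linear equations below are solved by iteration along the trajectories of $b$. Since the kernels are nonnegative, they obey the comparison principle.

\section{Linear Bounds Independent of the Velocity}\label{linear}

The potential $K$ is not bounded uniformly in $\eta$. We control it by a truncation argument in the manner of \cite{St}, in which $b$ plays no role.

\begin{lemma}\label{kato}
There are $\eta_0,C>0$, independent of $b$, such that for $\eta\le\eta_0$ and $0\le t_0\le T$ the solution of
\[
\cT W+\cN W=KW,\qquad W(t_0)=1,
\]
satisfies $0\le W\le C$ on $[t_0,T]\times\overline D$.
\end{lemma}

\begin{proof}
For $S\subset D$ with $|S|\le|D|/2$ we have, for all $y\in\overline D$,
\begin{equation}\label{sets}
\int_{D\setminus S}\langle x-y\rangle^{-2-2s}dx\gtrsim(|S|+\eta)^{-s},\qquad \int_SK\lesssim|S|\,(|S|+\eta)^{-s^2}.
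\end{equation}
For the first inequality we integrate over a ball about $y$ whose radius is a large multiple of $(|S|+\eta)^{1/2}$. The second follows from $\int_Sd^{-s^2}\lesssim|S|^{1-s^2}$ and $K\lesssim\eta^{-s^2}$.

Let $\delta\le\frac14$, let $I=[t_0,t_0+\delta]\cap[0,T]$, and let $m$ be the maximum of $W$ on $I\times\overline D$. By iteration and comparison, it suffices to prove $m\le1/\delta$ for one fixed small $\delta$. Suppose that $m>1/\delta$, and set
\[
a(\lambda)=\sup_{t\in I}|\{W(t)>\lambda\}| .
\]
From $\frac d{dt}\int W\le2m\int K\lesssim m$ we get $a(m/4)\lesssim\delta$. In particular $a(m/4)\le|D|/2$ if $\delta$ is small.

Let $m/4\le\lambda\le m$, $W_\lambda=(W-\lambda)_+$ and $S=\{W(t)>\lambda\}$. On $S$ we have $\cT W_\lambda+\cN W_\lambda\le2mK$. Moreover,
\[
\int_S\cN W_\lambda=\int_SW_\lambda\,\cN^*1+\int_{D\setminus S}\int_DJ_N(x,y)W_\lambda(y)\,dy\,dx .
\]
By \eqref{J} and \eqref{sets}, with $a=a(\lambda)$,
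\[
\frac d{dt}\int W_\lambda+c(a+\eta)^{-s}\int W_\lambda\lesssim m\,a\,(a+\eta)^{-s^2}.
\]
Since $W_\lambda(t_0)=0$, it follows that $\int W_\lambda\lesssim m\,a\,(a+\eta)^{s-s^2}$ on $I$. By Chebyshev's inequality,
\[
a\big(\lambda+Cm\,a(\lambda)^{s-s^2}\big)\le\tfrac12a(\lambda)\qquad\text{if }a(\lambda)\ge\eta .
\]
We iterate from $\lambda=m/4$. The increments add up to at most $Cm\delta^{s-s^2}$, so $a(m/2)\le\eta$ if $\delta$ is small. This fixes $\delta$.

The value $m$ is attained at a time $t>t_0$. At such a point $\cT W\ge0$, so
\[
mK\ge\cN W=m\,\cN1+\int_DJ_N(x,y)(m-W(y))\,dy\ge-mK+cm\eta^{-s}.
\]
Thus $\eta^{-s}\lesssim\eta^{-s^2}$, which is false for $\eta\le\eta_0$.
\end{proof}

From now on $\eta\le\eta_0$. By \eqref{pointwise}, $(\cT+\cN-K)\Gamma^2\le\Gamma^2+g^2$. Lemma \ref{kato}, Duhamel's formula and Gronwall's inequality bound $\Gamma$. The energy estimate for the second equation in \eqref{approx} then bounds $b$:
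\begin{equation}\label{basic}
\sup_{0\le t\le T}\big(\|\Gamma\|_\infty+\|b\|_2\big)\lesssim1 .
\end{equation}

By a \emph{weight} we mean a solution on $[0,t_1]$, $t_1\le T$, of
\begin{equation}\label{weight}
-\cT\rho+\cN^*\rho=K\rho,\qquad \rho(t_1)=\rho_1,
\end{equation}
where $\rho_1\ge0$ is smooth and $\int\rho_1=1$. Then $\rho\ge0$, and $\int\rho(t_0)=\int\rho_1W(t_1)\lesssim1$ for $t_0\le t_1$. We write
\[
\|h\|_\rho^2=\int_0^{t_1}\!\!\int_D\rho\,h^2\,dx\,dt .
\]
All estimates are uniform over weights.

\begin{lemma}\label{budget}
If $v$ is smooth and $\cT v+\cL v=h$, then
\[
\int\rho_1v(t_1)^2+\|\cD(v)^{1/2}\|_\rho^2\lesssim\|v(0)\|_\infty^2+\|v\|_\rho\|h\|_\rho .
\]
In particular,
\begin{equation}\label{budgetG}
\|\cD(\Gamma)^{1/2}\|_\rho\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weight} and \eqref{pointwise},
\[
\frac d{dt}\int\rho v^2=\int\rho\big(\cN(v^2)-Kv^2-2v\cL v+2vh\big)\le\int\rho\big(2vh-c\cD(v)\big).
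\]
We integrate in time.
\end{proof}

\section{Weighted Regularity of the Swirl}\label{swirl}

In this section and the next, $s>\frac14$. We fix $p>8$ and $\gamma$ such that
\begin{equation}\label{exps}
s-\frac1p>\frac14,\qquad \frac12<\gamma<\min\Big\{1-\frac s2,\ \frac{1+s}2-\frac1p\Big\},
\end{equation}
and we define $Z$ as in \eqref{key}.

We use the local averages
\[
[h]_\tau(x)=\Big(\int_D\omega_\tau(x-y)|h(y)|^2dy\Big)^{1/2},\qquad \omega_\tau(x)=\frac{\tau^s}{(\sqrt\tau+|x|)^{2+2s}},\qquad 0<\tau\le4 .
\]
We have $[1]_\tau\lesssim1$, and $[h]_\sigma\approx[h]_\tau$ when $\sigma\approx\tau$. From the definition of $\cD$,
\begin{equation}\label{av1}
[h-h(x)]_\tau(x)\le\tau^{s/2}\cD(h)(x)^{1/2}\qquad\text{for }\tau\ge\eta .
\end{equation}
If an operator $E$ has a kernel bounded in absolute value by $CG_\sigma$, $\sigma\le4$, then
\begin{equation}\label{av2}
|Eh(y)|\lesssim[h]_\sigma(x)\quad\text{for }|y-x|\lesssim\sqrt\sigma,\qquad [Eh]_\tau\lesssim[h]_{\max\{\sigma,\tau\}}.
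\end{equation}
This follows from the Cauchy--Schwarz inequality, $G_\sigma\lesssim\omega_\sigma$, and $\omega_\tau*\omega_\sigma\lesssim\omega_{\max\{\sigma,\tau\}}$.

Let $v_\tau=(I-P_\tau)\Gamma$. For $0<\sigma\le2$, put $\sigma_j=2^j\sigma$ and let $j_*\ge0$ be the first index with $\sigma_{j_*}>1$. Then
\begin{equation}\label{tele}
P_\sigma\Gamma=\sum_{0\le j<j_*}P_{\sigma_j}v_{\sigma_j}+P_{\sigma_{j_*}}\Gamma .
\end{equation}
We set
\[
S_\sigma=1+\sum_{0\le j<j_*}\sigma_j^{-1/2}[v_{\sigma_j}]_{\sigma_j}.
\]
By \eqref{g2}, \eqref{basic}, \eqref{av2} and \eqref{tele},
\begin{equation}\label{grad}
|\na P_\sigma\Gamma(y)|+[\na P_\sigma\Gamma]_\tau(x)\lesssim S_\sigma(x)\qquad\text{for }|y-x|\lesssim\sqrt\sigma,\quad \tau\le\sigma .
\end{equation}

The following commutator estimate is proved in Appendix 2. It holds for all $0<s<1$ and $2<p<\infty$.

\begin{lemma}\label{comm}
Let $E$ be $P$ or $Q$, let $h\in C^\infty(\overline D)$, and let $0<\tau\le2$. Then, pointwise in $D$,
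\[
|b\cdot\na E_\tau h-E_\tau(b\cdot\na h)|\lesssim\|b\|_{W^{1,p}}\int_0^\tau(\tau-\sigma)^{-\frac12-\frac1p}\big(\|h\|_\infty+[\na E_\sigma h]_{\tau-\sigma}\big)\,d\sigma .
\]
\end{lemma}

\begin{prop}\label{schauder}
There is $\delta\in(0,1)$, independent of $\eta$, with the following property. Define $\tau_0$ and $e$ by
\[
Z\tau_0^{s-\frac1p}=\delta,\qquad e(\tau)=\tau^{s/2}\min\{1,\tau/\tau_0\}^\gamma .
\]
Then, for $\eta\le\tau\le1$ and every weight $\rho$,
\begin{equation}\label{sch}
\|v_\tau\|_\rho+\|[v_\tau]_\tau\|_\rho\lesssim e(\tau),\qquad \sup_{0\le t\le T}\|v_\tau\|_\infty\lesssim\min\{1,\tau/\tau_0\}^\gamma .
\end{equation}
\end{prop}

\begin{proof}
Let $X(\tau)=\|v_\tau\|_\rho+\|[v_\tau]_\tau\|_\rho$ and $R=1+\sup_{\eta\le\tau\le1}X(\tau)/e(\tau)$. This number is finite. Note that $\tau_0\le\delta$. Until they are chosen in step 3), the constants do not depend on $\delta$ or on the parameter $\lambda$ appearing there.

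1) \emph{Large scales.} For fixed $x$ we write $v_\tau=(I-P_\tau)(\Gamma-\Gamma(x))+\Gamma(x)(1-P_\tau1)$. By \eqref{mass} in Appendix 1, $|1-P_\tau1|\lesssim\sqrt\tau$. So \eqref{av1}, \eqref{av2} and \eqref{budgetG} give $X(\tau)\lesssim\tau^{s/2}$. Together with \eqref{basic}, this proves \eqref{sch} for $\tau\ge\tau_0$. In the rest of the proof $\eta\le\tau\le\tau_0$.

2) \emph{Upper bound for the dissipation.} The function $\sigma^{-1/2}e(\sigma)$ is an increasing power of $\sigma$ below $\tau_0$ and a decreasing power above $\tau_0$. Its maximum is $\tau_0^{(s-1)/2}\ge1$. Hence
\begin{equation}\label{Sbound}
\|S_\sigma\|_\rho\lesssim R\,\tau_0^{\frac{s-1}2}\qquad\text{for }\eta\le\sigma\le2 .
\end{equation}
Since $P_\tau$ commutes with $\cL$,
\[
\cT v_\tau+\cL v_\tau=h_\tau:=P_\tau(b\cdot\na\Gamma)-b\cdot\na P_\tau\Gamma+(I-P_\tau)g .
\]
The last term is $O(\sqrt\tau)$ because $g$ is Lipschitz. For $0<\sigma<\tau$ we have $P_\sigma\Gamma=P_\sigma v_\tau+P_{\sigma+\tau}\Gamma$, and so, by \eqref{av2} and \eqref{grad},
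\[
[\na P_\sigma\Gamma]_{\tau-\sigma}\lesssim\sigma^{-1/2}[v_\tau]_\tau+S_{\sigma+\tau}.
\]
Lemma \ref{comm} and \eqref{Sbound} now give
\[
\|h_\tau\|_\rho\lesssim RZ\,\tau^{\frac12-\frac1p}\tau_0^{\frac{s-1}2}=\delta R\,\tau_0^{-\frac s2}(\tau/\tau_0)^{\frac12-\frac1p}\le\delta R\,\tau^{-s}e(\tau),
\]
where we used $\gamma-\frac s2<\frac12-\frac1p$. Because $\Gamma(0)$ is smooth and satisfies \eqref{bc}, we have $\|v_\tau(0)\|_\infty\lesssim\tau\le e(\tau)$. By Lemma \ref{budget},
\begin{equation}\label{upper}
\Big(\int\rho_1v_\tau(t_1)^2\Big)^{1/2}+\|\cD(v_\tau)^{1/2}\|_\rho\lesssim(1+\sqrt\delta R)\,\tau^{-s/2}e(\tau).
\end{equation}

3) \emph{Lower bound for the dissipation.} Let $\sigma=\lambda\tau$ with $\lambda\ge1$. If $\lambda\delta$ is small, then $\sigma\le1$ and $P_\sigma1\ge\frac12$. We have $v_\tau(x)P_\sigma1=P_\sigma v_\tau-P_\sigma(v_\tau-v_\tau(x))$. By \eqref{av1} and \eqref{av2} we obtain the pointwise inequality
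\begin{equation}\label{lower}
|v_\tau|+[v_\tau]_\tau\lesssim\sigma^{s/2}\cD(v_\tau)^{1/2}+|P_\sigma v_\tau| .
\end{equation}
We expand $P_\sigma v_\tau=(I-P_\tau)P_\sigma\Gamma$ by \eqref{tele}. By \eqref{g2}, the kernel of $(I-P_\tau)P_{\sigma_j}$ is bounded by $C(\tau/\sigma_j)G_{\sigma_j}$. Since $e(\sigma_j)\le(\sigma_j/\tau)^{\gamma+s/2}e(\tau)$ and $\gamma+\frac s2<1$,
\[
\|P_\sigma v_\tau\|_\rho\lesssim\tau+R\sum_{j<j_*}\frac\tau{\sigma_j}e(\sigma_j)\lesssim\big(1+\lambda^{\gamma+\frac s2-1}R\big)e(\tau).
\]
Combining this with \eqref{upper}, \eqref{lower} and step 1), we find
\[
R\le C\lambda^{s/2}(1+\sqrt\delta R)+C\lambda^{\gamma+\frac s2-1}R .
\]
We choose first $\lambda$ large and then $\delta$ small, and obtain $R\lesssim1$. The second bound in \eqref{sch} follows from \eqref{upper} when $\rho_1$ tends to a Dirac mass.
\end{proof}

Let $\ell_0=\sqrt{\tau_0}$, and define the mean oscillation
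\[
O_\ell(h)(x)=\inf_{c\in\Rr}\ \ell^{-2}\int_{D\cap B(x,6\ell)}|h-c| .
\]

\begin{coro}\label{osc}
For $\sqrt\eta\le\ell\le1$, the function $F=r^{-3}\Gamma^2$ satisfies
\[
\|O_\ell(F)\|_\rho\lesssim\min\{\ell^s,\ \ell\,\ell_0^{s-1}\},\qquad \sup_{0\le t\le T}\|O_\ell(F)\|_\infty\lesssim\ell/\ell_0 .
\]
\end{coro}

\begin{proof}
By \eqref{basic}, $O_\ell(F)\lesssim O_\ell(\Gamma)+\ell$. By \eqref{av1}, $O_\ell(\Gamma)\lesssim\ell^s\cD(\Gamma)^{1/2}$, and \eqref{budgetG} gives the bound $\ell^s$.

Let $\tau=\ell^2$. Two points of $D$ are joined in $D$ by a path of length comparable to their distance. So $\Gamma=v_\tau+P_\tau\Gamma$ and \eqref{grad} give $O_\ell(\Gamma)\lesssim\ell S_\tau$. Finally, $\|S_\tau\|_\rho\lesssim\ell_0^{s-1}$ by \eqref{Sbound}, and $\|S_\tau\|_\infty\lesssim\ell_0^{-1}$ by \eqref{sch} and $\gamma>\frac12$.
\end{proof}

\section{Bounds for the Vorticity}\label{vort}

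Taking the curl in \eqref{approx}, and using \eqref{st1} and \eqref{basic}, we get
\begin{equation}\label{zeta}
\cT\zeta+\cM\zeta=r^{-1}\pa_zF_{\sqrt\eta}+\zeta[f']+\mathcal E,\qquad |\mathcal E|\lesssim Z^{2/3}\cM1 .
\end{equation}
Let $t_1\le T$, let $\mu_1$ be smooth and positive on $\overline D$, and let $\mu>0$ solve
\[
-\cT\mu+\cM^*\mu=0,\qquad \mu(t_1)=\mu_1 .
\]
We have $\frac d{dt}\int\mu=\int\mu\,\cM1\ge0$. Hence both $\int\mu(t)$ and $\int_0^{t_1}\!\int\mu\,\cM1$ are at most $\|\mu_1\|_1$. Testing \eqref{zeta} against $\mu$ gives
\begin{equation}\label{dual}
\Big|\int\mu_1\zeta(t_1)\Big|\le CZ^{2/3}\|\mu_1\|_1+\Big|\int_0^{t_1}\!\!\int_D\mu\,\pa_zF_{\sqrt\eta}\,dr\,dz\,dt\Big| .
\end{equation}
Let $q=p/(p-1)\in(1,2)$ and $\phi=\mu^{q/2}$. We extend $\mu$ and $\phi$ by zero outside $D$.

\begin{lemma}\label{mu}
If $\|\mu_1\|_q\le1$, then for $\ell\ge\sqrt\eta$,
\[
\int_0^{t_1}\sup_{|y|\le2\ell}\|\phi(\cdot+y)-\phi\|_{L^2(\Rr^2,\,dr\,dz)}^2\,dt\lesssim\ell^{2s}.
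\]
\end{lemma}

\begin{proof}
Young's inequality gives $\mu(x)\mu(y)^{q-1}\le(1-\frac2p)\phi(x)^2+\frac2p\phi(x)\phi(y)$. Therefore
\begin{align*}
\frac1q\frac d{dt}\int\phi^2&=c_\eta\int\phi^2-\iint J_M(x,y)\mu(x)\mu(y)^{q-1}\\
&\ge\Big(1-\frac2p\Big)\int\phi^2\cM1+\frac2p\int\phi\,\cM\phi\ \ge\ \frac2p\int\phi\,\cM\phi .
\end{align*}
Let $\cB=r\cM r^{-1}$. This is the truncated power of the self-adjoint operator $B$ with the Dirichlet condition. Its kernel $J_B=(r_x/r_y)J_M$ is symmetric, and by \eqref{J},
\[
\int\phi\,\cB\phi-\int\phi\,\cM\phi=\iint\frac{(r_x-r_y)^2}{2r_xr_y}J_B(x,y)\phi(x)\phi(y)\lesssim\int\phi^2 .
\]
Since $\int\phi(t_1)^2\le1$, Gronwall's inequality gives $\int_0^{t_1}\!\int\phi\,\cB\phi\lesssim1$.

Write $\phi=\phi_1+\phi_2$, where $\phi_1\in H_0^1(D)$ is the spectral projection of $\phi$ on $\{B\le\ell^{-2}\}$. For $|y|\le2\ell$,
\[
\|\phi(\cdot+y)-\phi\|_2^2\lesssim\ell^2\|\na\phi_1\|_2^2+\|\phi_2\|_2^2\le\int\phi\,\min\{1,\ell^2B\}\phi\lesssim\ell^{2s}\int\phi\,\cB\phi .
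\]
The last inequality is obtained by keeping only $\ell^2\le\tau\le2\ell^2$ in the integral defining $\cB$.
\end{proof}

\begin{thm}\label{apriori}
Let $s>\frac14$. The solutions of \eqref{approx} satisfy, uniformly in $\eta$ and in $t\in[0,T]$,
\[
\|b\|_{W^{1,p}}+\|\zeta\|_\infty+\|\na F_{\sqrt\eta}\|_\infty\lesssim1,\qquad \|(I-P_\tau)\Gamma\|_\infty\lesssim\tau^\gamma\quad\text{for }\eta\le\tau\le1 .
\]
\end{thm}

\begin{proof}
Let $\|\mu_1\|_q\le1$, and let $\rho$ solve \eqref{weight} with $\rho_1=1+\mu_1$. This is a bounded multiple of a weight, so Corollary \ref{osc} applies to it. By Proposition \ref{compare},
\[
(-\cT+\cN^*-K)(1+\mu)=(\cN^*1-K)+(\cN^*-\cM^*)\mu-K\mu\le0 .
\]
The comparison principle, backward in time, gives
\begin{equation}\label{murho}
\mu^{2-q}\le1+\mu\le\rho .
\end{equation}

We decompose $F_{\sqrt\eta}=F_{\ell_*}+\sum_\ell(F_{\ell/2}-F_\ell)$, where $\ell$ is dyadic and $2\sqrt\eta\le\ell\le\ell_*$. The term $F_{\ell_*}$ contributes $O(1)$ to \eqref{dual}. In the next three displays the integrals are with respect to Lebesgue measure. We have
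\[
I_\ell:=\int\mu\,\pa_z(F_{\ell/2}-F_\ell)=-\int\big(\pa_z(\chi_{\ell/2}+\chi_\ell)*\mu\big)(y)\ \big((\chi_{\ell/2}-\chi_\ell)*\widetilde F\big)(y)\,dy .
\]
Both convolution kernels have mean zero. Hence the second factor is bounded by $CO_\ell(F)(x)$ for every $x\in D\cap B(y,\ell)$. Since $\mu=\phi^{2/q}$, the first factor is bounded by
\[
C\ell^{-5}\iint_{B(y,\ell)^2}|\mu(x)-\mu(x')|\lesssim\ell^{-5}\iint_{B(y,\ell)^2}|\phi(x)-\phi(x')|\,\mu(x)^{1-\frac q2}.
\]
We integrate in $y$ and use the Cauchy--Schwarz inequality and \eqref{murho}:
\[
|I_\ell|\lesssim\ell^{-1}\sup_{|y|\le2\ell}\|\phi(\cdot+y)-\phi\|_2\,\Big(\int_D\rho\,O_\ell(F)^2\Big)^{1/2}.
\]
By Lemma \ref{mu} and Corollary \ref{osc}, and because $2s-1>-\frac12$,
\[
\sum_\ell\int_0^{t_1}|I_\ell|\,dt\lesssim\sum_{\ell>\ell_0}\ell^{2s-1}+\ell_0^{s-1}\sum_{\ell\le\ell_0}\ell^s\lesssim\ell_0^{-1/2}\approx Z^{\frac1{4(s-1/p)}} .
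\]
We insert this in \eqref{dual} and take the supremum over $\mu_1$ and $t_1$. This bounds the positive and negative parts of $\zeta$ in $L^p$. With \eqref{divcurl} and \eqref{basic} we obtain \eqref{key}. Both exponents in \eqref{key} are less than one, and $Z$ is finite. Therefore $Z\lesssim1$ and $\tau_0\approx1$.

The bound for $(I-P_\tau)\Gamma$ is now contained in \eqref{sch}. By Corollary \ref{osc}, $|\na F_{\sqrt\eta}|\lesssim\eta^{-1/2}O_{\sqrt\eta}(F)\lesssim1$. Returning to \eqref{dual}, we get $|\int\mu_1\zeta(t_1)|\lesssim\|\mu_1\|_1$ for all $\mu_1$, and so $\|\zeta\|_\infty\lesssim1$.
\end{proof}

\section{H\"older Regularity by the Nonlinear Maximum Principle}\label{nlmp}

\begin{prop}\label{holder}
Let $0<s<1$ and $\max\{4,1/s\}<p<\infty$. Assume that
\[
\|b\|_{W^{1,p}}+\|\zeta\|_\infty+\|\na F_{\sqrt\eta}\|_\infty\lesssim1\qquad\text{on }[0,T].
\]
Then, with $\varepsilon=(s-\frac1p)/(1+s)$,
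\[
\sup_{0\le t\le T}\|(Q_\tau-Q_{2\tau})\xi\|_\infty\lesssim\tau^\varepsilon\qquad\text{for }\eta\le\tau\le1 .
\]
\end{prop}

\begin{proof}
We apply $\xi[\cdot]$ to the second equation in \eqref{approx}. We have
\[
\xi[\PP(b\cdot\na b)]=b\cdot\na\xi+b\cdot\na(k\cdot b)-k\cdot\PP(b\cdot\na b).
\]
By \eqref{st2} and the assumptions, $\cT\xi+\cM\xi=h$ with $\|h\|_p+\|\xi\|_\infty\lesssim1$.

Let $\xi_\tau=(Q_\tau-Q_{2\tau})\xi$. By \eqref{g1} and \eqref{g2}, $\|Q_\tau h\|_\infty\lesssim\tau^{-1/p}$ and $\|\na Q_\sigma\xi\|_\infty\lesssim\sigma^{-1/2}$. Lemma \ref{comm} then gives
\begin{equation}\label{xitau}
|\cT\xi_\tau+\cM\xi_\tau|\lesssim\tau^{-1/p}.
\end{equation}
There is also a constant $C_1$ such that $\|\xi_\tau\|_\infty\le C_1$ and $\|Q_\sigma\xi_\tau\|_\infty\le C_1\tau/\sigma$ for $\tau\le\sigma\le2$.

Let $m>0$ be the maximum of $|\xi_\tau|$ on $[0,T]\times\overline D$. After a change of sign, $\xi_\tau(x,t)=m$ at some point. If $t=0$, then $m\lesssim\tau$, because $\xi(0)$ is smooth and vanishes on $\pa D$. The same bound holds if $\sigma_0:=2C_1\tau/m>1$. In the remaining case $\cT\xi_\tau(x,t)\ge0$ and $\tau\le\sigma_0\le1$. By \eqref{dom}, $m-Q_\sigma\xi_\tau(x,t)\ge0$ for all $\sigma$, and this difference is at least $m/2$ for $\sigma_0\le\sigma\le2\sigma_0$. We obtain the nonlinear lower bound
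\[
\cM\xi_\tau(x,t)\gtrsim m\,\sigma_0^{-s}\approx\tau^{-s}m^{1+s}.
\]
By \eqref{xitau}, $m^{1+s}\lesssim\tau^{s-1/p}$.
\end{proof}

\section{Global Existence and Uniqueness}\label{exist}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(b^\eta,\Gamma^\eta)$ be the solution of \eqref{approx}.

1) \emph{Compactness.} By Theorem \ref{apriori}, $b^\eta$ is bounded in $L^\infty(0,T;W^{1,p})$. Since $0\le A_\eta\le I+A$, the derivative $\pa_tb^\eta$ is bounded in $L^\infty(0,T;V')$. Hence $b^\eta$ is relatively compact in $C([0,T]\times\overline D)$.

For fixed $\tau$, the operators $P_\tau\cL$ and $h\mapsto P_\tau(b^\eta\cdot\na h)$ are bounded in $L^\infty$ uniformly in $\eta$. This follows from the spectral theorem and \eqref{g1} for the first, and from an integration by parts for the second. So the functions $P_\tau\Gamma^\eta$ are uniformly Lipschitz in $(x,t)$. They are within $C\tau^\gamma$ of $\Gamma^\eta$ when $\eta\le\tau$. Thus $\Gamma^\eta$ is relatively compact as well.

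Along a sequence $\eta\to0$ we have uniform convergence to a pair $(b,\Gamma)$, and $F_{\sqrt\eta}\to r^{-3}\Gamma^2$ uniformly. Also $A_\eta w\to A^sw$ in $H$ for $w\in\Dom(A)$. It follows that $u=b+r^{-1}\Gamma e_\theta$ solves \eqref{ns} when tested against such $w$.

2) \emph{Regularity.} The bounds of Theorem \ref{apriori} and Proposition \ref{holder} pass to the limit, and now hold for all $0<\tau\le1$. With $\tau_j=2^{-j}$ we have, in $L^2$,
\[
\Gamma=P_2\Gamma+\sum_{j\ge0}P_{\tau_j}(I-P_{\tau_j})\Gamma,\qquad \xi=Q_2\xi+\sum_{j\ge0}(Q_{\tau_j}-Q_{2\tau_j})\xi .
\]
By \eqref{g2}, the terms of the first series are $O(\tau_j^{\gamma-1/2})$ in $C^1$ and $O(\tau_j^{\gamma-1})$ in $C^2$. Those of the second are $O(\tau_j^\varepsilon)$ in $C^0$ and $O(\tau_j^{-1/2})$ in $C^1$. By interpolation, the two series converge in $C^{1,\kappa}(\overline D)$ and $C^\kappa(\overline D)$ respectively, for some small $\kappa(s)>0$ and uniformly in $t$. Their terms satisfy the boundary conditions in \eqref{bc}, and therefore so do $\Gamma$ and $\xi$.

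Now $\zeta=\xi+k\cdot b$ is bounded in $C^\kappa$, and \eqref{divcurl} gives $u\in L^\infty(0,T;C^{1,\kappa}(\overline\Omega))$. Since $\PP(f-u\cdot\na u)\in L^2(0,T;H)$ and $u_0\in\Dom(A)$, the eigenfunction expansion gives $\pa_tu,A^su\in L^2(0,T;H)$.

3) \emph{Uniqueness.} Let $u'\in L^\infty(0,T;V)$ be another solution. The difference $w=u'-u$ belongs to $L^\infty(0,T;V)$ and $\pa_tw\in L^\infty(0,T;V')$. Therefore
\[
\frac12\frac d{dt}\|w\|_2^2+\|A^{s/2}w\|_2^2=-\int_\Omega(w\cdot\na u)\cdot w\le\|\na u\|_\infty\|w\|_2^2,
\]
and $w=0$. As $T$ is arbitrary, the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noswirl}]
Now $\Gamma=0$ and $F=0$. Fix $p>\max\{4,1/s\}$. The derivation of \eqref{dual} is valid for all $0<s<1$, and it gives $\|\zeta\|_\infty\lesssim Z^{2/3}$. By \eqref{divcurl} and \eqref{basic}, $Z\lesssim1$. So Proposition \ref{holder} applies, and we conclude as above.
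\end{proof}

\section{Appendix 1: Comparison of Heat Kernels}

\begin{proof}[Proof of Proposition \ref{compare}]
The inequalities $\cM1\ge0$ and $J_M\le J_N$ follow from \eqref{dom}. The upper bound for $J_N$ follows from \eqref{g1}. The lower bound follows from \eqref{g3}, used for $\langle x-y\rangle^2\le\tau\le2\langle x-y\rangle^2$.

Let $H_\tau$ be the Neumann kernel of $e^{\tau\Delta}$, and let $H'_\tau=(r_y/r_x)P_\tau(x,y)$. Then $H'_\tau$ is the kernel of $e^{-\tau B}$ with the Robin coefficient $\alpha'=\alpha+n_r/r$. By Duhamel's formula,
\begin{align*}
H_\tau(x,y)-H'_\tau(x,y)&=\int_0^\tau\!\!\int_DH_{\tau-\sigma}(x,w)\,r_w^{-2}H'_\sigma(w,y)\,dw\,d\sigma\\
&\quad+\int_0^\tau\!\!\int_{\pa D}H_{\tau-\sigma}(x,w)\,\alpha'(w)H'_\sigma(w,y)\,r_w\,dS_w\,d\sigma .
\end{align*}
Let $\tau\le1$ and $\sigma'=\sigma(\tau-\sigma)/\tau$. We have $G_{\tau-\sigma}(x,w)G_\sigma(w,y)=G_\tau(x,y)G_{\sigma'}(w,w_0)$ for a point $w_0$ independent of $w$. The integral of $G_{\sigma'}(\cdot,w_0)$ is $O(1)$ over $D$ and $O(1/\sqrt{\sigma'})$ over $\pa D$. Hence $|H_\tau-H'_\tau|\lesssim\sqrt\tau\,G_\tau$. Since $|r_x/r_y-1|\lesssim|x-y|$, we also get $|P_\tau-N_\tau|\lesssim\sqrt\tau\,G_\tau$. Using \eqref{g1} for $\tau\ge1$, we conclude that
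\begin{equation}\label{diff}
|J_L-J_N|(x,y)\lesssim\langle x-y\rangle^{-1-2s}.
\end{equation}

For smooth $h$, Green's formula gives
\[
e^{\tau\Delta}h-h=\int_0^\tau\Big(e^{\sigma\Delta}\Delta h-\int_{\pa D}H_\sigma(\cdot,w)\,\pa_nh(w)\,r_w\,dS_w\Big)d\sigma .
\]
The same formula holds for $H'$, with $-B$ and $\pa_n+\alpha'$ in place of $\Delta$ and $\pa_n$. We take $h=r$ and $h=r^{-1}$ and obtain, for $\tau\le1$,
\begin{equation}\label{mass}
|1-P_\tau1|+|1-N_\tau1|+|1-N_\tau^*1|\lesssim\tau+\sqrt\tau\,e^{-cd^2/\tau}.
\end{equation}
The left side is bounded for $\tau\ge1$. For $\tau\ge\eta$ we have $e^{-cd^2/\tau}\lesssim\tau^{s^2/2}(d+\sqrt\eta)^{-s^2}$. Moreover $\tau^{(s^2-1)/2-s}$ is integrable at zero, because $(1-s)^2>0$. Therefore
\begin{equation}\label{ones}
|\cL1|+|\cN1|+|\cN^*1|\lesssim(d+\sqrt\eta)^{-s^2}.
\end{equation}

Finally, at a point $x$,
\begin{align*}
2v\cL v-\cN(v^2)&=\int(v(x)-v(y))^2J_N\,dy+2v(x)\int(v(x)-v(y))(J_L-J_N)\,dy\\
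&\quad+(2\cL1-\cN1)v(x)^2 .
\end{align*}
The first term on the right is at least $2c\,\cD(v)$ for some $c>0$. By \eqref{diff} and $\int_D\langle x-y\rangle^{-2s}dy\lesssim1$, the second is bounded in absolute value by $C|v|\cD(v)^{1/2}\le c\,\cD(v)+Cv^2$. Together with \eqref{ones}, this proves \eqref{pointwise} for $C_0$ large.
\end{proof}

\section{Appendix 2: Commutators with the Transport}

We interpolate along the semigroup, as in \cite{AT}, and keep track of the boundary terms.

\begin{proof}[Proof of Lemma \ref{comm}]
Let $(\Lambda,\varpi)=(L,r^{-1})$ if $E=P$, and $(\Lambda,\varpi)=(M,r^3)$ if $E=Q$. Let $(\cdot,\cdot)$ be the scalar product for the measure $\varpi\,dr\,dz$. The form of $\Lambda$ is
\[
\mathfrak a(v,w)=\int_D\na v\cdot\na w\,\varpi\,dr\,dz+\int_{\pa D}\alpha\,vw\,\varpi\,dS,
\]
with domain $H^1(D)$ for $L$ and $H^1_0(D)$ for $M$. Put $Y=b\cdot\na$. Because $b$ is divergence-free and tangent to the boundary, the adjoint of $Y$ is $-Y-\vartheta$, where $\vartheta=-2b^r/r$ for $L$ and $\vartheta=2b^r/r$ for $M$. Also, $Y$ preserves smooth functions which vanish on $\pa D$.

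Fix $x\in D$. Let $w=E_\sigma h$, and define $\psi$ by $E_{\tau-\sigma}v(x)=(\psi,v)$. The commutator at $x$ is the integral over $0<\sigma<\tau$ of
\[
\frac d{d\sigma}(\psi,Yw)=(\Lambda\psi,Yw)-(\psi,Y\Lambda w)=\mathfrak a(\psi,Yw)+\mathfrak a(Y\psi+\vartheta\psi,w).
\]
The function $(Y+\vartheta)(\na\psi\cdot\na w)$ has zero integral against $\varpi\,dr\,dz$. So the right side equals
\[
\int_D\big((\pa_ib_j+\pa_jb_i)\pa_i\psi\,\pa_jw+\psi\,\na\vartheta\cdot\na w\big)\varpi\,dr\,dz+\int_{\pa D}\alpha\,(Y+\vartheta)(\psi w)\,\varpi\,dS,
\]
where $i,j$ range over $r,z$.

Let $\mathbf t$ be the positively oriented unit tangent of $\pa D$, extended smoothly to $\overline D$, and let $\Phi=\alpha\varpi\,b\cdot\mathbf t$. By Stokes' theorem,
\[
\int_{\pa D}\alpha\,Y(\psi w)\,\varpi\,dS=\int_D\big(\pa_r\Phi\,\pa_z(\psi w)-\pa_z\Phi\,\pa_r(\psi w)\big)\,dr\,dz .
\]
The other boundary term is bounded by $C\|\vartheta\psi w\|_{W^{1,1}(D)}$, by the trace inequality. We conclude that
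\[
\Big|\frac d{d\sigma}(\psi,Yw)\Big|\lesssim\int_D(|b|+|\na b|)(|\psi|+|\na\psi|)(|w|+|\na w|).
\]
By \eqref{g1} and \eqref{g2}, $|w|\lesssim\|h\|_\infty$ and $|\psi|+|\na\psi|\lesssim(\tau-\sigma)^{-1/2}G_{\tau-\sigma}(x,\cdot)$. By H\"older's inequality,
\[
\Big(\int_DG_{\tau-\sigma}(x,y)(|b|+|\na b|)^2dy\Big)^{1/2}\lesssim(\tau-\sigma)^{-1/p}\|b\|_{W^{1,p}} .
\]
The lemma follows from the Cauchy--Schwarz inequality and $G_{\tau-\sigma}\lesssim\omega_{\tau-\sigma}$.
\end{proof}

\end{document}
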